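\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Stable equilibria of the Kuramoto model in a circle]{Classification of the stable equilibria of the Kuramoto model in random geometric graphs in a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stable equilibria of the Kuramoto model in the random geometric graph with $n$ nodes in the circle and radius $\ep_n$, when $\ep_n\to0$ and $n\ep_n/\log n\to\infty$. Let $\kappa=2.0815\ldots$ be the first positive inflection point of $\sin x/x$. With high probability, every stable equilibrium winds at a nearly constant rate, there is exactly one for each winding number $|q|\le(\kappa-o(1))/\ep_n$, and there is none with $|q|\ge(\kappa+o(1))/\ep_n$. Nothing is assumed about the energy or the phase differences. For the rings of Wiley, Strogatz and Girvan, with $k$ neighbors on each side, we prove that the twisted states are the only attractors as soon as $k$ and $n/k$ exceed an absolute constant. Both results come from a Liouville theorem: every stable solution of the nonlocal Kuramoto equation on the line is affine.
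\end{abstract}

\maketitle

\section{Introduction}

To know where a gradient flow can end, one needs the full list of local minima of its energy. For a non-convex function of many variables it is usually much easier to exhibit some local minima than to show that there are no others.

The Kuramoto model of identical oscillators is a good example. The list is known to reduce to the synchronized state in very dense graphs \cite{LXB,KST,LZ}, in expanders \cite{expander} and in random geometric graphs in spheres of high dimension \cite{ABI,FZ}. In random graphs that do support patterns, the available theorems construct some of them \cite{DBG,CGM} and leave the rest of the landscape unexplored. In this article we classify the stable states in a family of random graphs that has many of them.

Let $x_0,\dots,x_{n-1}$ be $n$ independent uniform points in $\R/2\pi\Z$, relabeled counterclockwise. We write $i\sim j$ if $i\neq j$ and the distance between $x_i$ and $x_j$ is less than $\ep_n$. We work in the regime
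\begin{equation}\label{regime}
\ep_n\to0,\qquad \frac{n\ep_n}{\log n}\to\infty .
\end{equation}
The Kuramoto model in this graph is
\begin{equation}\label{km}
\dot\theta_i=\sum_{j\sim i}\sin(\theta_j-\theta_i),\qquad \theta_i\in\R/2\pi\Z .
\end{equation}
It is the gradient flow of
\[
E_n(\theta)=\frac12\sum_i\sum_{j\sim i}\big(1-\cos(\theta_j-\theta_i)\big).
\]
We identify configurations that differ by a global rotation. The \emph{index}, or winding number, of $\theta$ is the integer $\frac1{2\pi}\sum_i(\theta_i-\theta_{i-1})$, where the sum goes around the circle and each difference is taken in $(-\pi,\pi]$.

We call an equilibrium \emph{semistable} if the Hessian of $E_n$ at it is positive semidefinite. Local minima and Lyapunov stable equilibria are semistable. By the \L ojasiewicz inequality and the center-stable manifold theorem, so is the limit of almost every trajectory.

De Vita, Fern\'andez Bonder and Groisman \cite{DBG} proved, under the additional condition $n\ep_n^2\to0$, that for each fixed $q$ there is with high probability at least one stable equilibrium with index $q$. They point out that their argument reaches $|q|<1/(2\sqrt n\,\ep_n)$. This leaves three questions. How large can the index be? Does the index determine the equilibrium? Are there stable states of another kind, with localized defects, with a modulated twist, or with twists of both signs? The scaling limits obtained later in the torus and the sphere \cite{CGHV,DGH} concern smooth data and do not address these questions.

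The last question also arises for the deterministic rings of Wiley, Strogatz and Girvan \cite{WSG}, in which each of $n$ nodes is joined to its $k$ nearest neighbors on each side. There the \emph{twisted states} $\theta_i=2\pi qi/n$ are explicit equilibria. Their stability is well understood \cite{WSG,MT,MW}, and they are the attractors that appear in simulations. That there are no others is classical for $k=1$, where the equilibrium equations can be solved \cite{DCJ}. We are not aware of a proof for any family of rings with $k\ge2$ that has stable twisted states. The statement is not a consequence of symmetry: modulated equilibria bifurcate from the twisted ones \cite{BBK}, and with repulsive coupling the same rings have stable states that are not twisted \cite{GHM}.

In general graphs, an equilibrium is determined by its winding numbers if one assumes that neighboring phases differ by less than $\pi/2$ \cite{JHSB}. We cannot make this assumption. In fact it fails for about a quarter of the stable states that we find.

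Let $\sinc x=\sin x/x$ and
\[
\mathsf j(c)=-\sinc'(c)=\int_0^1s\sin(cs)\,ds .
\]
The function $\mathsf j$ is odd, and strictly concave on $[0,\pi]$. We denote by $\kappa=2.08157\ldots$ the point where it attains its maximum in that interval, so that
\begin{equation}\label{kappa}
\int_0^1s^2\cos(\kappa s)\,ds=0 .
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{main}
Assume \eqref{regime} and let $\delta>0$. With probability tending to one, the following statements hold.
\begin{enumerate}
\item If $\theta$ is a semistable equilibrium of \eqref{km} and $q$ is its index, then $|q|\ep_n\le\kappa+\delta$ and
\[
\big|e^{\ii(\theta_j-\theta_i)}-e^{\ii q(x_j-x_i)}\big|\le\delta\qquad\text{for all } i\sim j .
\]
\item For every integer $q$ with $|q|\ep_n\le\kappa-\delta$ there is exactly one semistable equilibrium with index $q$. It is a nondegenerate local minimum of $E_n$, and hence asymptotically stable.
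\end{enumerate}
\end{theorem}

Thus the range of indices is larger than the one in \cite{DBG} by a factor of order $\sqrt n$, and no pattern of another kind is stable. The theorem does not count the equilibria in the window $|q|\ep_n=\kappa+o(1)$. For the rings we can treat this window as well.

\begin{theorem}\label{ring}
There is a constant $k_0$ with the following property. If $k\ge k_0$ and $n\ge k_0k$, then every semistable equilibrium of the Kuramoto model in the ring with $n$ nodes and $k$ neighbors on each side is a twisted state.
\end{theorem}

In Section \ref{sec.line} we classify the stable states of a continuum model on the line. This is the main part of the work. In Section \ref{sec.proof} we show that every semistable equilibrium of the graph looks locally like one of these states, and we deduce Theorems \ref{main} and \ref{ring}. Section \ref{sec.disc} covers other graphs and the limits of the method.

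\section{Stable states on the line}\label{sec.line}

For a function $f$ on $\R$ we write $f_{ab}=f(b)-f(a)$. The symbol $\iint$ denotes integration over the pairs $(a,b)$ with $0<s<1$, where always $s=b-a$. The symbol $\iint_{[x]}$ denotes the same integral restricted to $a\le x<b$. The bilinear form associated with a quadratic form $Q$ is written $Q(\cdot,\cdot)$.

A continuous function $\theta\colon\R\to\R$ is a \emph{profile} if $u=e^{\ii\theta}$ satisfies the equilibrium equation
\begin{equation}\label{equil}
h(x):=\int_{x-1}^{x+1}u(y)\,dy=r(x)u(x)\qquad\text{with } r(x)\in\R,
\end{equation}
and, for every real $\phi\in L^2(\R)$, the stability inequality
\begin{equation}\label{stab}
Q(\phi):=\iint\cos\theta_{ab}\,\phi_{ab}^2=\int r\phi^2-\int_{|a-b|<1}\cos\theta_{ab}\,\phi(a)\phi(b)\,da\,db\ \ge 0 .
\end{equation}
Since $|Q(\phi,\psi)|\le\|\phi'\|_2\|\psi'\|_2$, the first expression is also nonnegative whenever $\phi'\in L^2(\R)$, by density. The set of profiles is invariant under translations, addition of constants and the changes $x\mapsto-x$ and $\theta\mapsto-\theta$. It is closed under locally uniform limits.

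\begin{theorem}\label{liouville}
Every profile has the form $\theta(x)=cx+c'$ with $|c|\le\kappa$.
\end{theorem}

The weights $\cos\theta_{ab}$ can be negative, so the linearized equation has no maximum principle. We will show in turn that a profile cannot make half a turn within distance one, that it is monotone, and that it is affine.

We begin with some direct consequences of the definition. If $\phi$ is supported in an interval $I$ of length one, then
\begin{equation}\label{clique0}
Q(\phi)=\int r\phi^2-\Big|\int\phi u\Big|^2 .
\end{equation}
Taking for $\phi$ the indicator of the part of $\{r\le0\}$ in a short interval, we see that $r>0$ almost everywhere. Next fix $\omega\in\R$ and take $\phi=\cos(\theta-\omega)/r$ on $I\cap\{r>t\}$. This is a local, weighted version of the test vectors used for dense graphs \cite{LXB,KST}. With $m=\int r\phi^2$, \eqref{clique0} gives $m\ge m^2$. Letting $t\downarrow0$,
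\begin{equation}\label{clique}
\int_I\frac{\cos^2(\theta-\omega)}{r}\le1,\qquad\text{and hence}\qquad\int_I\frac1r\le2 .
\end{equation}
The function $r=|h|$ is $2$-Lipschitz. For $I$ centered at $x$ we obtain $\log(1+1/r(x))\le2$, so that
\begin{equation}\label{rlow}
r\ge1/7 .
\end{equation}
Therefore $\theta$ is $C^1$, and differentiating \eqref{equil} gives
\begin{equation}\label{speed}
r(x)\theta'(x)=\sin\theta_{x,x+1}+\sin\theta_{x-1,x} .
\end{equation}
In particular $r|\theta'|\le2$ and $|\theta'|\le14$. So every sequence of translates of $\theta$ has a subsequence that converges, up to additive constants, to a profile. By \eqref{clique} we also have $|\theta_{ab}|\le4$ for $|a-b|\le1$. Finally, the \emph{current}
\[
J=\iint_{[x]}\sin\theta_{ab}
\]
does not depend on $x$, because its derivative is $\operatorname{Im}(\bar uh)=0$. The current of the function $cx$ is $\mathsf j(c)$.

\begin{lemma}\label{halfturn}
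If $\theta$ is a profile and $|a-b|\le1$, then $|\theta_{ab}|<\pi$.
\end{lemma}

\begin{proof}
If not, we may assume that $\theta(a_0)=0$ and $\theta(b_0)=\pi$ with $0<b_0-a_0\le1$. For $t\in[0,\pi]$ and $\tau\in[0,\pi/2]$ consider the passage points
\begin{gather*}
x(t)=\inf\{x\ge a_0:\theta(x)=t\},\\
y(\tau)=\inf\{y\ge b_0:\theta(y)=\pi-\tau\},\qquad z(\tau)=\sup\{z\le a_0:\theta(z)=\tau\}.
\end{gather*}
The last two may be infinite. The functions $x,y$ increase, $z$ decreases, and $\theta'(x(t))\ge0$ for $t>0$. Put
\begin{align*}
T_1&=\sup\{\tau\in[0,\tfrac\pi2]:y(\tau)\le x(\tfrac\pi2-\tau)+1\},\\
T_2&=\sup\{\tau\in[0,\tfrac\pi2]:z(\tau)\ge x(\tfrac\pi2+\tau)-1\}.
\end{align*}
Our test function is $\phi_0+\phi_1+\phi_2$, where
\[
\phi_0=|\theta'|\cos\theta\,\mathbf 1_{x((0,\pi))},\qquad
\phi_1=-\tfrac12|\theta'|\mathbf 1_{y((0,T_1))},\qquad
\phi_2=\tfrac12|\theta'|\mathbf 1_{z((0,T_2))}.
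\]
The terms $\phi_1,\phi_2$ vanish if $\theta$ is monotone; they account for backward motion outside $[a_0,b_0]$. The three sets are disjoint, each lies in an interval of length one, and $\theta$ is injective on each. So we can use \eqref{clique0} and integrate with respect to the angle.

For $t\le\pi/2$ we claim that
\begin{equation}\label{layer}
\sin\theta_{x(t),x(t)+1}\le\sin t+\int_0^{\pi/2-t}\cos(t+\tau)\,\mathbf 1\{y(\tau)\le x(t)+1\}\,d\tau .
\end{equation}
If $\theta(x(t)+1)\ge\pi$, the angle on the left lies in $[\pi-t,4]$ and its sine is at most $\sin t$. If $\theta(x(t)+1)=\pi-\tau_0$ with $\tau_0>0$, the left side is $\sin(t+\tau_0)$, and the indicator equals one for $\tau\le\tau_0$. This proves \eqref{layer}.

Let
\[
I_1=\int_0^{T_1}\!\!\int_0^{\pi/2-\tau}\cos(t+\tau)\cos t\ \mathbf 1\{y(\tau)\le x(t)+1\}\,dt\,d\tau,
\]
and let $I_2$ be the corresponding quantity for the reflected profile $\pi-\theta(-x)$, with the reflected passage points. In \eqref{layer} only $\tau\le T_1$ contributes. We use \eqref{speed}, with \eqref{layer} for one of the two sines and the bound $1$ for the other, and we argue symmetrically for $t\ge\pi/2$. Since $|\int_0^\pi e^{\ii t}\cos t\,dt|=\pi/2$,
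\[
Q(\phi_0)\le\int_0^\pi(1+\sin t)\cos^2t\,dt-\frac{\pi^2}4+I_1+I_2
=\frac\pi2+\frac23-\frac{\pi^2}4+I_1+I_2 .
\]
If $\tau<T_1$ and $t\ge\pi/2-\tau$, then $y(\tau)\le x(t)+1$. Moreover
\[
\int_{\pi/2-\tau}^\pi\cos(t+\tau)\cos t\,dt=\tfrac12\big(\tfrac\pi2+\tau\big)\cos\tau .
\]
Hence
\begin{align*}
2Q(\phi_0,\phi_1)&=-\int_0^{T_1}\!\!\int_0^\pi\cos(t+\tau)\cos t\ \mathbf 1\{y(\tau)\le x(t)+1\}\,dt\,d\tau\\
&\le-I_1-\frac\pi4\sin T_1\le-I_1-\frac{T_1}2 .
\end{align*}
From $r|\theta'|\le2$ we get
\[
Q(\phi_1)\le\frac{T_1}2-\frac14\Big|\int_0^{T_1}e^{\ii\tau}d\tau\Big|^2=\frac{T_1}2-\frac{1-\cos T_1}2 .
\]
The same two bounds hold for $\phi_2$, with $T_2$ and $I_2$. Finally, $-\cos(\tau+\tau')\le\sin\tau\sin\tau'$ on $[0,\pi/2]^2$, so
\[
2Q(\phi_1,\phi_2)\le\tfrac12(1-\cos T_1)(1-\cos T_2)\le\tfrac12(1-\cos T_1).
\]
Adding up, $Q(\phi_0+\phi_1+\phi_2)\le\pi/2+2/3-\pi^2/4<0$, which contradicts \eqref{stab}.
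\end{proof}

Profiles need not approach an affine function at infinity, so we compare them with one by means of a slowly decaying weight. For $|c|\le\kappa$ and $0<\eta<1$ set
\begin{equation}\label{weights}
v=\theta-cx,\qquad\chi(x)=e^{-\eta|x|},\qquad D=\iint\chi(a)^2v_{ab}^2<\infty .
\end{equation}
Constants denoted by $C$ or implicit in $O(\cdot)$ do not depend on $\eta$.

\begin{lemma}\label{local}
Let $\theta$ be a profile and $\phi$ a primitive of $\chi v'$. Then
\[
\|\chi v'\|_2^2\le CD,\qquad\iint\big(\phi_{ab}-\chi(a)v_{ab}\big)^2\le C\eta^2D .
\]
If in addition $J=\mathsf j(c)$, then
\begin{equation}\label{tested}
\iint\chi(a)^2(\sin\theta_{ab}-\sin cs)\,v_{ab}=O(\eta D).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{equil} and \eqref{speed},
\[
r(x)v'(x)=\sin\theta_{x,x+1}+\sin\theta_{x-1,x}-c\int_{x-1}^{x+1}\cos\theta_{xy}\,dy .
\]
The right side vanishes when $\theta=cx$. By \eqref{rlow},
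\[
|v'(x)|\le C\Big(|v_{x,x+1}|+|v_{x-1,x}|+\int_{x-1}^{x+1}|v_{xy}|\,dy\Big).
\]
Since $v_{x,x+1}^2\le2\int_x^{x+1}(v_{xy}^2+v_{y,x+1}^2)\,dy$, the first bound follows. For $l=1,2$ we have
\[
\int_a^b\chi^lv'=\chi(a)^lv_{ab}+O\Big(\eta\,\chi(a)^{l-1}\int_a^b\chi|v'|\Big).
\]
The case $l=1$ gives the second bound. For \eqref{tested}, multiply the identity $\iint_{[x]}(\sin\theta_{ab}-\sin cs)=0$ by $\chi(x)^2v'(x)$, integrate in $x$, and use the case $l=2$.
\end{proof}

\begin{lemma}\label{monotone}
Every profile is monotone.
\end{lemma}

\begin{proof}
By Lemma \ref{halfturn} and compactness, $\sup_{|a-b|\le1}|\theta_{ab}|<\pi$. If $J=0$, then \eqref{tested} with $c=0$ gives $D\le C\eta D$, and $\theta$ is constant. From now on $J\ne0$, so neither $\theta$ nor any limit of its translates is constant.

Call $x_0$ a \emph{peak} if $\theta(x_0)=\max_{[x_0-1,x_0+1]}\theta$. At a peak, the identity $\int_{x_0-1}^{x_0+1}\sin\theta_{x_0y}\,dy=0$ and Lemma \ref{halfturn} force $\theta$ to be constant on $[x_0-1,x_0+1]$. Then $J=0$. Hence $\theta$, $-\theta$ and the limits of their translates have no peaks.

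It follows that there are no points $x_1<x_2<x_3$ with $\theta(x_2)\ge\max(\theta(x_1),\theta(x_3))+\pi$. Indeed, by Lemma \ref{halfturn}, a maximum point of $\theta$ in $[x_1,x_3]$ would be at distance more than one from both ends. The same holds for $-\theta$. Replacing $\theta$ by $-\theta$ if necessary, we have $\theta(-m)\le\theta(m)$ for infinitely many integers $m>0$. For such $m$ and $-m<a<b<m$,
\[
\theta(b)\ge\theta(-m)-\pi,\qquad\theta(a)\le\max(\theta(-m),\theta(b))+\pi\le\theta(b)+2\pi .
\]
So the largest descent $\Delta=\sup_{a\le b}(\theta(a)-\theta(b))$ is finite. Suppose that $\Delta>0$.

Take pairs $a_m<b_m$ that approach the supremum. Then $\theta\le\theta(a_m)+o(1)$ on $(-\infty,b_m]$ and $\theta\ge\theta(b_m)-o(1)$ on $[a_m,\infty)$. Translate $a_m$ to the origin and pass to a limit. The origin cannot be a peak of the limit, so along a subsequence $b_m-a_m\to b\in(0,1)$. We obtain a profile without peaks, still called $\theta$, such that
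\[
\theta(0)=\tfrac\Delta2,\qquad\theta(b)=-\tfrac\Delta2,\qquad
\theta\le\tfrac\Delta2\text{ on }(-\infty,b],\qquad\theta\ge-\tfrac\Delta2\text{ on }[0,\infty).
\]
Since $0$ is not a peak, $\theta$ returns above $\Delta/2$ in $(b,1]$. So it crosses $[-\Delta/2,\Delta/2]$ twice in $[0,1]$. From \eqref{clique} and $r|\theta'|\le2$ we get $\int_{-\Delta/2}^{\Delta/2}\cos^2t\,dt\le1$, which implies $\Delta<\pi/2$.

For $x\in[0,b]$ we have
\[
-\tfrac\Delta2-\theta(x)\le\theta_{x,x+1}<\pi,\qquad\theta(x)-\tfrac\Delta2\le\theta_{x-1,x}<\pi ,
\]
and both lower bounds lie in $[-\pi/2,0]$. By \eqref{speed},
\[
-r\theta'\le\sin(\tfrac\Delta2+\theta)+\sin(\tfrac\Delta2-\theta)=2\sin\tfrac\Delta2\,\cos\theta\qquad\text{on }[0,b].
\]
Therefore
\[
\int_0^b\frac{\cos^2\theta}r\ge\int_0^b\frac{-\theta'\cos\theta}{2\sin(\Delta/2)}=1 .
\]
The integral over $[b,1]$ is positive, and this contradicts \eqref{clique}. Hence $\Delta=0$.
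\end{proof}

For the last step we need information about the second variation at $cx$, namely $Q_c(\phi)=\iint\cos(cs)\,\phi_{ab}^2$. Its Fourier symbol is
\[
\Lambda_c(p)=\int_0^1\cos(cs)\,|e^{\ii ps}-1|^2\,ds=2\sinc c-\sinc(p+c)-\sinc(p-c).
\]
Put
\[
A_c=\int_0^1s^2\cos(cs)\,ds,\qquad B=-\frac1{12}\int_0^1s^4\cos(\kappa s)\,ds .
\]
Note that $A_c=\mathsf j'(c)>0$ for $|c|<\kappa$. The decimal values in the next proof are values of elementary functions at the indicated points.

\begin{lemma}\label{symbol}
We have $B>0$ and $\Lambda_\kappa(p)\asymp\min(p^4,1)$. For each $\delta>0$ there is $c_\delta>0$ such that
\begin{equation}\label{coercive}
\Lambda_c(p)\ge c_\delta\min(p^2,1)\qquad\text{for }|c|\le\kappa-\delta .
\end{equation}
Moreover, for $|c|<\kappa$ and $p\ne0$,
\begin{equation}\label{key}
(1-\nu(p))^2\le\frac94\Lambda_c(p),\qquad\text{where }\nu(p)=\frac{\Lambda_c(p)}{A_cp^2+Bp^4}.
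\end{equation}
\end{lemma}

\begin{proof}
We may assume $p>0$. Let $g(x)=\sinc^2(x/2)=\int_{-1}^1(1-|y|)\cos(xy)\,dy$. For $x\ge0$,
\[
1-\frac{x^2}{12}\le g(x)\le1,\qquad\frac x6-\frac{x^3}{90}\le-g'(x)\le\frac x6 .
\]
The function $M(s)=\int_0^st^2\cos(\kappa t)\,dt$ is nonnegative on $[0,1]$, and it vanishes at both ends by \eqref{kappa}. Integrating by parts,
\[
\Lambda_\kappa(p)=p^2\int_0^1M'(s)g(ps)\,ds=-p^3\int_0^1M(s)g'(ps)\,ds .
\]
Hence $Bp^4-B'p^6\le\Lambda_\kappa(p)\le Bp^4$, where $B'=-\frac1{360}\int_0^1s^6\cos(\kappa s)\,ds$. The moments $I_l=\int_0^1s^l\cos(\kappa s)\,ds$ satisfy
\[
I_l=\frac{\sin\kappa}\kappa+\frac{l\cos\kappa}{\kappa^2}-\frac{l(l-1)}{\kappa^2}I_{l-2},\qquad I_2=0 .
\]
This gives $I_4=-0.0322\ldots$ and $I_6=-0.0348\ldots$, so $B>0.0026$ and $B'<B/24$. Next,
\begin{equation}\label{split}
\Lambda_c(p)=\Lambda_\kappa(p)+p^2\int_0^1(\cos cs-\cos\kappa s)\,s^2g(ps)\,ds ,
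\end{equation}
and the weight $(\cos cs-\cos\kappa s)s^2$ is nonnegative with integral $A_c$. Thus
\[
\nu=\omega\nu_1+(1-\omega)\nu_2,\qquad\omega=\frac{A_c}{A_c+Bp^2},
\]
where $\nu_1$ is an average of $g$ over $[0,p]$ and $1-p^2/24\le\nu_2\le1$. In particular
\[
0\le1-\nu\le\frac{(1+\omega)p^2}{24}.
\]
On $[0,2\pi]$ the function $g$ is decreasing, and it is convex as a function of $p^2$, by the product formula for the sine. Since $g(4.6)<0.106<1-4.6^2/24$, we have $g(p)\le1-p^2/24$ for $p\le4.6$. So $\nu(p)\ge g(p)$ for these $p$. We prove \eqref{key} in three ranges.

If $p\le3.3$, then $\nu\ge g(3.3)>0.36$. Using $\Lambda_c=\nu Bp^4/(1-\omega)$ and $(1+\omega)^2(1-\omega)\le32/27$,
\[
\frac{(1-\nu)^2}{\Lambda_c}\le\frac{(1+\omega)^2(1-\omega)}{576\,B\nu}\le\frac1{486\,B\nu}<\frac94 .
\]

If $3.3\le p\le4.6$, it is enough to show that $\Lambda_\kappa\ge\frac49(1-g)^2$. At $p=3.3$ the left side exceeds $0.21$ and the right side is less than $0.19$. We compare derivatives. By concavity, $\mathsf j>0.345$ on $[1.2,2.6]$. Also $|\mathsf j(x)|\le\sqrt{1+x^2}/x^2<0.19$ for $x\ge5.38$. Hence
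\[
\Lambda_\kappa'(p)=\mathsf j(p-\kappa)+\mathsf j(p+\kappa)>0.155 .
\]
The derivative of the right side is
\[
\tfrac89(1-g)\sqrt g\ \mathsf j(p/2)\le\tfrac89\cdot0.385\cdot0.437<0.15 .
\]

If $p\ge4.6$, then $\sinc(p-\kappa)<0.232$ and $\sinc(p+\kappa)<0.15$, while $2\sinc\kappa>0.838$. So $\Lambda_c\ge\Lambda_\kappa>4/9$, and \eqref{key} follows from $0\le\nu\le1$.

These bounds also show that $\Lambda_\kappa\asymp\min(p^4,1)$. Finally, \eqref{coercive} follows from \eqref{split}, because the weight is bounded below on $[1/2,1]$ when $|c|\le\kappa-\delta$.
\end{proof}

We compare a monotone profile with the affine function that carries the same current, and we use their difference as a test function. This is the usual way to prove uniqueness of stable solutions of elliptic equations with a convex nonlinearity \cite{Dupaigne}. There the maximum principle gives the difference a sign. Here \eqref{key} takes its place: it shows that the difference is close enough to a nondecreasing function.

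\begin{proof}[Proof of Theorem \ref{liouville}]
By Lemmas \ref{halfturn} and \ref{monotone} we may assume that $0\le\theta_{ab}<\pi$ for $0<s<1$. Then $J\ge0$. If $J<\mathsf j(\kappa)$, let $c\in[0,\kappa)$ solve $\mathsf j(c)=J$. Otherwise let $c=\kappa$. We show that $v=\theta-cx$ is constant.

Write $\alpha=cs$. Since the sine is strictly concave on $[0,\pi]$,
\[
R_{ab}:=\sin\alpha+v_{ab}\cos\alpha-\sin\theta_{ab}\ge0,
\]
with equality only if $v_{ab}=0$. Let $S(z)=\int_0^1(s-|z|)_+\cos(cs)\,ds$. This function is even, it is supported in $[-1,1]$, and its Fourier transform is $\Lambda_c(p)/p^2$. By the definition of the current,
\begin{equation}\label{source}
(S*v')(x)=\iint_{[x]}v_{ab}\cos\alpha=\iint_{[x]}R_{ab}+J-\mathsf j(c)\ \ge\ \iint_{[x]}R_{ab}\ \ge\ 0 .
\end{equation}

Suppose first that $c=\kappa$, so that $\int S=0$. Let $\zeta_\ell(x)=\zeta(x/\ell)$, where $\zeta\ge0$ is smooth, compactly supported and equal to one near the origin. Then $\|S*\zeta_\ell\|_1=O(1/\ell)$, and $v'$ is bounded. Integrating \eqref{source} against $\zeta_\ell$ and letting $\ell\to\infty$, we get $R\equiv0$. So $v$ is constant.

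Now let $c<\kappa$. Take $\chi$ and $D$ as in \eqref{weights}, with $\eta$ small, and $\phi$ as in Lemma \ref{local}. Define
\[
W_{ab}=\tfrac32(\sin\theta_{ab}-\sin\alpha)-v_{ab}\cos\theta_{ab}-\tfrac12v_{ab}\cos\alpha .
\]
By Lemma \ref{local} and stability,
\begin{equation}\label{upper}
\iint\chi(a)^2W_{ab}v_{ab}=-Q(\phi)-\tfrac12Q_c(\phi)+O(\eta D)\le-\tfrac12Q_c(\phi)+C\eta D .
\end{equation}

We look for a lower bound on the same quantity. Integrations by parts give
\begin{align*}
W_{ab}&=v_{ab}^2\int_0^1\big(1-\tfrac32t\big)\sin(\theta_{ab}-tv_{ab})\,dt\\
&=\frac{v_{ab}^2}4\sin\theta_{ab}+\frac{v_{ab}^4}4\int_0^1t(1-t)^2\sin(\theta_{ab}-tv_{ab})\,dt .
\end{align*}
All the angles here lie in $[0,\pi]$, so $W_{ab}\ge0$. If $v_{ab}=-y<0$, then $y\le\alpha<2.1$ and $\theta_{ab}=\alpha-y$. In that case
\[
\frac{W_{ab}}y\le\frac{y(\alpha-y)}4+\frac{y^3}{48}\le\frac{\alpha y}4-\Big(\frac14-\frac{2.1}{48}\Big)y^2\le\frac{\alpha^2}{13.2}.
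\]
With the notation $y_-=\max(-y,0)$, we have shown that
\begin{equation}\label{pointwise}
W_{ab}v_{ab}\ge-\frac{c^2s^2}{13.2}\,(v_{ab})_-^2 .
\end{equation}

Let $G$ be the function with Fourier transform $1/(A_c+Bp^2)$. It is a positive multiple of $\exp(-\sqrt{A_c/B}\,|x|)$. The measure $\delta_0-G*S$ has total mass zero and exponentially small tails. So it has a bounded, exponentially decaying primitive $H$, with Fourier transform $(1-\nu(p))/(\ii p)$. Put $f=H*v'$. By \eqref{source},
\[
f'=v'-G*(S*v')\le v',\qquad\text{and so}\qquad(v_{ab})_-\le(f_{ab})_- .
\]
By the decay of $H$ and Lemma \ref{local}, $\|\chi f-H*\phi'\|_2\le C\eta\sqrt D$. By Plancherel's identity and \eqref{key}, $\|H*\phi'\|_2^2\le\frac94Q_c(\phi)$. Since $Q_c(\phi)\le CD$,
\[
\|\chi f\|_2^2\le\tfrac94Q_c(\phi)+C\eta D .
\]
For any $F\in L^2(\R)$, the nonnegative function $e(a)=(F_{a,a+s})_-$ satisfies
\[
\|e\|_2^2=\int F(a)\big(e(a)-e(a-s)\big)\,da\le\sqrt2\,\|F\|_2\|e\|_2 .
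\]
We apply this to $F=\chi f$. Since $\chi(a)f_{ab}=F_{ab}+O(\eta|F(b)|)$, we obtain, for every $s\in(0,1)$,
\[
\int\chi(a)^2(v_{a,a+s})_-^2\,da\le\tfrac92Q_c(\phi)+C\eta D .
\]
Together with \eqref{pointwise}, this gives
\[
\iint\chi(a)^2W_{ab}v_{ab}\ge-\frac{c^2}{8.8}\,Q_c(\phi)-C\eta D .
\]
Since $c^2<\kappa^2<4.4$, comparison with \eqref{upper} yields $Q_c(\phi)\le C\eta D$. On the other hand, \eqref{coercive} and Lemma \ref{local} give $D\le CQ_c(\phi)$ for small $\eta$. Hence $D=0$, and $v$ is constant.
\end{proof}

\section{Proof of the main theorems}\label{sec.proof}

We use only a rough regularity property of the graph. A graph with $n$ nodes in the circle is \emph{$\gamma$-uniform} with radius $\ep$ if $\ep\le\gamma$ and the following two conditions hold.
\begin{itemize}
\item For every arc $I$ of length at most $3\ep$, the number of nodes in $I$ differs from $n|I|/2\pi$ by at most $\gamma n\ep/2\pi$.
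\item Nodes at distance at most $(1-\gamma)\ep$ are adjacent, and nodes at distance at least $(1+\gamma)\ep$ are not.
\end{itemize}
Under \eqref{regime}, for each fixed $\gamma>0$ the random geometric graph is $\gamma$-uniform with probability tending to one. To see this, divide the circle into equal arcs of length between $\gamma\ep_n/20$ and $\gamma\ep_n/10$. There are $O(n)$ of them. By Chernoff's bound, each contains its expected number of nodes up to a factor $1\pm\gamma/10$, except with probability $2e^{-c(\gamma)n\ep_n}$.

We rescale lengths by $1/\ep$ and unroll the circle. The nodes become a set $V\subset\R$ with period $L=2\pi/\ep$. The measure $\mu=\frac Ln\sum_{x\in V}\delta_x$ satisfies $|\mu(I)-|I||\le\gamma$ for intervals of length at most $3$. In this section $\iint$ is the sum, with weights $\mu\otimes\mu$, over the edges $a<b$ with $a$ in one period. We write $\|\phi\|_*=\max_{a\sim b}|\phi_{ab}|$.

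A \emph{state of slope $c\in\R$} is a function $\theta\colon V\to\R$ such that $\theta-cx$ is $L$-periodic and the increments between consecutive nodes lie in $(-\pi,\pi]$. Its energy is $\iint(1-\cos\theta_{ab})$. Equilibria and semistability are defined with respect to $L$-periodic perturbations, and the Hessian is
\[
Q_\theta(\phi)=\iint\cos\theta_{ab}\,\phi_{ab}^2 .
\]
Configurations with index $q$ correspond to states of slope $c=\ep q$, and for them the energy is a positive multiple of $E_n$. We allow all real slopes in order to use a continuation argument.

\begin{proposition}\label{rigid}
For every $\eta>0$ there is $\gamma>0$ such that, in a $\gamma$-uniform graph, every semistable equilibrium $\theta$ of slope $c$ satisfies $|c|\le\kappa+\eta$ and $\|\theta-cx\|_*\le\eta$.
\end{proposition}

\begin{proof}
Consider a sequence of $\gamma_m$-uniform graphs with $\gamma_m\to0$, and semistable equilibria $\theta_m$ of slope $c_m$. Put $u_m=e^{\ii\theta_m}$ and
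\[
h_m(x)=\int_{x-1}^{x+1}u_m\,d\mu_m .
\]
At a node $x$, let $\tilde h_m(x)$ be the integral of $u_m$ over $x$ and its neighbors. Then $\tilde h_m=h_m+O(\gamma_m)$, and the equilibrium equation says that $\tilde h_m=r_mu_m$ with $r_m$ real.

The nodes in an interval $I$ of length $1-\gamma_m$ form a clique. For $\phi$ supported in $I$, semistability therefore reads
\[
\int r_m\phi^2\,d\mu_m\ge\Big|\int\phi u_m\,d\mu_m\Big|^2 .
\]
Taking $\phi$ supported at one node, we get $r_m>0$. The argument that led to \eqref{clique} then gives $\int_Id\mu_m/r_m\le2$.

The functions $h_m$ are bounded and satisfy $|h_m(x)-h_m(y)|\le2|x-y|+O(\gamma_m)$. Along a subsequence they converge locally uniformly to a $2$-Lipschitz function $h$. Since $r_m=|h_m|+O(\gamma_m)$, we have $\int_I1/|h|\le2$ for all unit intervals, and so $|h|\ge1/7$. Hence $u_m=\tilde h_m/|\tilde h_m|$ converges to $u=h/|h|$, uniformly on the nodes of compact sets. After subtracting multiples of $2\pi$, the functions $\theta_m$ converge in the same sense to a continuous function $\theta$ with $u=e^{\ii\theta}$.

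The limit satisfies \eqref{equil}. Since the periods tend to infinity, it satisfies \eqref{stab} for continuous $\phi$ with compact support, and then for all $\phi\in L^2$. By Theorem \ref{liouville}, $\theta$ is affine with a slope $c_*\in[-\kappa,\kappa]$. The same conclusion holds if we first translate the $m$-th graph by an arbitrary amount.

It remains to see that $c_*$ does not depend on the translations. The weighted sum of $\sin(\theta_m)_{ab}$ over the edges with $a\le x<b$ does not depend on $x$, by the equilibrium equation. Call it $J_m$, and pass to a subsequence along which $J_m$ converges. For every choice of translations its limit equals $\mathsf j(c_*)$, and $\mathsf j$ is injective on $[-\kappa,\kappa]$. So $c_*$ is always the same, and
\[
\sup_{a,b\in V_m,\ |a-b|\le2}\big|(\theta_m)_{ab}-c_*(b-a)\big|\to0 .
\]
Summing along an infinite sequence of nodes with steps between $1$ and $2$, we find that $c_m\to c_*$. Thus no sequence of counterexamples to the proposition exists.
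\end{proof}

\begin{lemma}\label{convex}
For every $\delta>0$ there are $\eta,\gamma>0$ with the following property. In a $\gamma$-uniform graph, if $|c|\le\kappa-\delta$ and $\|\theta-cx\|_*\le\eta$, then $Q_\theta(\phi)>0$ for every nonconstant periodic $\phi$.
\end{lemma}

\begin{proof}
We move the form to the continuum with a transport map, as in \cite{GS}. Divide a period into equal cells of length between $\sqrt\gamma$ and $2\sqrt\gamma$. Divide each cell into equal parts, one for each node in it, and let $T$ send each part to its node. Then $|Tx-x|\le2\sqrt\gamma$, and the part assigned to $x\in V$ has length $(1+O(\sqrt\gamma))\mu(\{x\})$. For $\psi=\phi\circ T$ we have
\[
Q_\theta(\phi)=\frac12\int_0^L\!\!\int_\R K(a,b)\,\psi_{ab}^2\,db\,da ,
\]
where $K$ vanishes for $|s|>2$ and
\[
\big|K(a,b)-\cos(cs)\mathbf 1\{|s|<1\}\big|\le\eta+C\sqrt\gamma+C\,\mathbf 1\big\{\big||s|-1\big|\le5\sqrt\gamma\big\}.
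\]
For $|s|\le2$ we have $|e^{\ii ps}-1|^2\le4\min(p^2,1)$. Expanding $\psi$ in Fourier series and using \eqref{coercive},
\[
Q_\theta(\phi)\ge L\big(c_\delta-C(\eta+\sqrt\gamma)\big)\sum_{p\in\ep\Z}\min(p^2,1)\,|\hat\psi(p)|^2 .
\]
This is positive if $\eta$ and $\gamma$ are small.
\end{proof}

The main theorem follows from two facts about a slope $|c|\le\kappa-\delta$:
\begin{enumerate}
\item all the semistable equilibria lie well inside a convex neighborhood of $cx$;
\item in that neighborhood the energy is strictly convex.
\end{enumerate}
They give uniqueness at once. They also prevent a branch of equilibria from ending as $c$ varies, and this gives existence.

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to prove the two statements for $\gamma$-uniform graphs with $\gamma$ small in terms of $\delta$. The first one is Proposition \ref{rigid}.

For the second, take $\eta<1$ from Lemma \ref{convex}, and let $\gamma$ be so small that this lemma applies and Proposition \ref{rigid} holds with $\eta/2$. For $|c|\le\kappa-\delta$ let
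\[
U_c=\{cx+\phi:\ \phi\text{ is $L$-periodic},\ \|\phi\|_*\le\eta\},
\]
taken modulo constants. This is a convex set of states of slope $c$, and it is compact because the graph is connected. The Hessian of the energy is positive definite on $U_c$. So $U_c$ contains at most one equilibrium, which is then a nondegenerate local minimum. Since every semistable equilibrium of slope $c$ lies in $U_c$, uniqueness follows.

Let $Z$ be the set of slopes $c\in[-\kappa+\delta,\kappa-\delta]$ for which $U_c$ contains an equilibrium. It contains $0$, and it is closed by compactness. If $c\in Z$, the equilibrium is semistable, so it satisfies $\|\theta-cx\|_*\le\eta/2$. It is also nondegenerate. By the implicit function theorem, all the slopes of the interval that are close to $c$ belong to $Z$. Hence $Z$ is the whole interval, and we take $c=\ep_nq$.
\end{proof}

In the ring, translation invariance lets us handle the slopes close to $\kappa$.

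\begin{proof}[Proof of Theorem \ref{ring}]
Place the nodes at $x_i=2\pi i/n$ and take $\ep=2\pi(k+\frac12)/n$. The ring is $\gamma$-uniform once $k$ and $n/k$ are large, and $cx$ is an equilibrium for every $c$ in a bounded range. Suppose that the theorem is false. Then along a sequence with $k\to\infty$ and $n/k\to\infty$ there are semistable equilibria $\theta$, of slope $c\ge0$, such that $v=\theta-cx$ is not constant. By Proposition \ref{rigid}, $\|v\|_*\to0$. By the uniqueness just proved, $c\to\kappa$.

Write $\langle F\rangle=L^{-1}\iint F$, $\alpha=cs$ and $\sigma_l=\langle|v_{ab}|^l\rangle^{1/l}$. Note that $\sigma_2\le C\sigma_4$. Let $Q$ and $Q_0$ be the Hessians at $\theta$ and at $cx$, divided by $L$ and extended as Hermitian forms. The form $Q_0$ is diagonal in the basis $e^{\ii px}$, where $p\in\ep\Z$ and $|p|\le\pi(k+\frac12)$. Call its eigenvalues $\lambda(p)$ and put $m(p)=\min(p^2,1)$. Uniformly in $p\neq0$,
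\begin{equation}\label{lattice}
\frac{\lambda(p)}{m(p)}=\frac{\Lambda_\kappa(p)}{m(p)}+o(1),\qquad\frac{\Lambda_\kappa(p)}{m(p)}\asymp m(p).
\end{equation}
For bounded $p$ the first relation is the convergence of Riemann sums. For large $p$, summation by parts shows that both $\lambda$ and $\Lambda_\kappa$ equal $2\sinc\kappa+O(1/|p|)+o(1)$. In the same way, $\sigma_2^2\asymp\sum m(p)|\hat v(p)|^2$.

\emph{Step 1: $v$ is almost a null vector.} Both $\theta$ and $cx$ are equilibria, so
\begin{equation}\label{both}
\langle(\sin\theta_{ab}-\sin\alpha)\,\psi_{ab}\rangle=0\qquad\text{for every periodic }\psi .
\end{equation}
The trapezoid rule gives
\[
\big|2(\sin\theta_{ab}-\sin\alpha)-(\cos\theta_{ab}+\cos\alpha)v_{ab}\big|\le|v_{ab}|^3 .
\]
Taking $\psi=v$, we get $Q(v)+Q_0(v)\le\sigma_4^4$. For each $s$, the increment $v_{a,a+s}$ has mean zero in $a$. Hence
\begin{equation}\label{wave}
|Q(e^{\ii px})-\lambda(p)|\le C\sigma_2^2\,m(p).
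\end{equation}
Since $Q\ge0$, we have $\lambda(p)\ge-C\sigma_2^2m(p)$ and $Q_0(v)\le\sigma_4^4$. It follows that
\begin{equation}\label{null}
Q(v)\le C\sigma_4^4,\qquad\sum_p|\lambda(p)|\,|\hat v(p)|^2\le C\sigma_4^4 .
\end{equation}

\emph{Step 2: $v$ varies slowly.} Choose $\eta\in\ep\Z$, $\eta>0$, tending to zero so slowly that $\|v\|_*=o(\eta)$ and $\lambda(p)\ge\eta^2m(p)/C$ for $|p|\ge\eta$. This is possible by \eqref{lattice}. Let $v^\flat$ be the de la Vall\'ee Poussin mean of $v$ that keeps the frequencies $|p|\le\eta$ and removes those with $|p|\ge2\eta$. Then $\|v^\flat\|_*\le3\|v\|_*$, and \eqref{null} gives
\[
\langle(v-v^\flat)_{ab}^2\rangle\le C\eta^{-2}\sigma_4^4 .
\]
Since $\sigma_4^4\le\|v\|_*^2\sigma_2^2$, we obtain $\langle|(v-v^\flat)_{ab}|^l\rangle=o(\sigma_l^l)$ for $l=2,4$.

Let $\|\cdot\|_l$ be the normalized $L^l$ norm over a period, and let $\psi$ be a trigonometric polynomial whose frequencies are $o(1)$. Averages over $V$ of products of at most four such polynomials equal the corresponding integrals. By Bernstein's inequality, \eqref{lattice} and $\|v\|_*\to0$,
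\begin{equation}\label{slow}
\langle|\psi_{ab}-s\psi'(a)|^l\rangle=o(\|\psi'\|_l^l)\quad(l=2,4),\qquad Q(\psi)=o(\|\psi'\|_2^2).
\end{equation}
Put $w=(v^\flat)'$. It is real and has mean zero. For $l=2,4$ we have shown that
\[
\langle|v_{ab}-s\,w(a)|^l\rangle=o(\sigma_l^l),\qquad\sigma_l\asymp\|w\|_l .
\]
Let also $\beta=\int_0^1s^3\sin(\kappa s)\,ds>0$.

\emph{Step 3: $\sigma_4\le C\sigma_2$.} Let $\psi$ be periodic with $\psi'=w^2-\|w\|_2^2$. By \eqref{both} and Taylor's formula,
\begin{align*}
Q(v,\psi)&=\langle(v_{ab}\cos\theta_{ab}-\sin\theta_{ab}+\sin\alpha)\,\psi_{ab}\rangle
=-\tfrac12\langle(\sin\alpha+o(1))\,v_{ab}^2\psi_{ab}\rangle\\
&=-\frac\beta2\big(\|w\|_4^4-\|w\|_2^4\big)+o(\sigma_4^4).
\end{align*}
By the Cauchy--Schwarz inequality for $Q$, \eqref{null} and \eqref{slow}, the left side is $o(\sigma_4^4)$. Hence $\|w\|_4\sim\|w\|_2$.

\emph{Step 4: an unstable direction.} By Step 3 and \eqref{null}, there is $p\ne0$ with $|\lambda(p)|\le C\sigma_2^2m(p)$. By \eqref{lattice}, $p\to0$. Take periodic functions $\phi,\psi$ with
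\[
\phi'=e^{\ii px},\qquad\psi'=e^{\ii px}w-\hat w(-p).
\]
By \eqref{wave} and \eqref{slow}, $Q(\phi)\le C\sigma_2^2$ and $Q(\psi)=o(\sigma_2^2)$. So $Q(\psi,\phi)=o(\sigma_2^2)$. On the other hand $Q_0(\psi,\phi)=0$, because $\hat w(0)=0$. Therefore
\[
Q(\psi,\phi)=-\langle(\sin\alpha+o(1))\,v_{ab}\psi_{ab}\overline{\phi_{ab}}\rangle
=-\beta\big(\|w\|_2^2-|\hat w(p)|^2\big)+o(\sigma_2^2).
\]
Since $w$ is real, $|\hat w(p)|^2\le\frac12\|w\|_2^2$. This is a contradiction.
\end{proof}

\section{Discussion}\label{sec.disc}

\subsection{Other graph models}
The proof of Theorem \ref{main} applies to every sequence of graphs that is $\gamma$-uniform with high probability for each $\gamma>0$. This includes two models proposed in \cite{DBG}.

{\bf a. Nearest-neighbor graphs.} Join each of $n$ uniform points to the $k_n$ points closest to it, where $k_n/n\to0$ and $k_n/\log n\to\infty$. The graph is $\gamma$-uniform with radius $\pi k_n/n$. So the stable indices extend up to $(\kappa/\pi+o(1))\,n/k_n$.

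{\bf b. Closed curves.} Sample the nodes uniformly from a smooth simple closed curve of length $2\pi$ in $\R^d$, and join those at Euclidean distance less than $\ep_n$. Chords and arcs of this size agree up to a factor $1+o(1)$. So Theorem \ref{main} holds without change.

\subsection{What is not proved}
In the random graph, a semistable equilibrium with $|q|\ep_n=\kappa+o(1)$ is uniformly twisted, by the first part of Theorem \ref{main}. We do not show that it is the only one with its index, since the proof of Theorem \ref{ring} uses translation invariance. Our compactness argument gives no value for $k_0$. It also leaves open the rings with $2\le k<k_0$ and the dense rings with $n<k_0k$.

\subsection{Basins of attraction}
By Theorem \ref{ring}, the basins of the twisted states in these rings fill the phase space up to a null set. Their sizes were conjectured in \cite{WSG} to follow a Gaussian law in $q$; see \cite{GDBZ} for the case $k=1$. Our results identify the attractors but do not estimate their basins.

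\subsection{Higher dimensions}
The inequality $\int_I1/r\le2$ has an analogue in every dimension, with $I$ a ball of diameter one. On the line it prevents the local field $h$ from vanishing, because $1/|x|$ is not integrable at the origin. In dimension two or more it does not rule out vortices. A classification there would have to take them into account.

\end{document}
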